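\documentclass{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}
\title{Reflection amplitudes arising from the thermodynamic Bethe ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

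\begin{abstract}
We determine the small radius asymptotics of the thermodynamic Bethe ansatz equations of the affine Toda field theories of type $ADE$ at any real coupling.
We prove that the effective central charge is given, up to the bulk term and an error $o(R^2)$, by the quantization condition built from the Toda reflection amplitudes.
This was predicted by A.~and Al.~Zamolodchikov for the sinh-Gordon model, and by Ahn, Fateev, Kim, Rim and Yang in general.
The proof rests on a comparison principle for a T-system in a strip, and on a Gamma product formula for connection coefficients of the Frenkel--Gross connection.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The thermodynamic Bethe ansatz (TBA) originates in the work of Yang and Yang~\cite{YY}, and was adapted to relativistic theories by Al.~Zamolodchikov~\cite{Z90}.
It attaches to a factorized S-matrix a system of nonlinear integral equations depending on a length $R$.
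The solution defines a function $c(R)$, the \emph{effective central charge}.
As $R\to0$, this function is expected to recover the conformal field theory that governs the model at short distances.

In many models the solution tends to a constant solution of a Y-system, and $c(0)$ is a sum of dilogarithms.
The affine Toda theories with real coupling behave differently.
The solution diverges, and $c(R)$ approaches its limit only logarithmically.
A.~and Al.~Zamolodchikov~\cite{ZZ} predicted that for the sinh-Gordon model all the logarithmic corrections are determined by the reflection amplitude of Liouville theory.
Ahn, Fateev, Kim, Rim and Yang~\cite{AFKRY} extended the prediction to all simply laced types.
It is derived from the Lagrangian, with no use of the integral equations, and it has been compared with them in the following ways:
\begin{itemize}
\item approximate solutions reproduce the form of the first correction, of order $(\log R)^{-2}$~\cite{Martins,FKS};
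\item the first few coefficients were checked numerically in types $A_1$~\cite{ZZ} and $A_2$, $A_3$, $A_4$, $D_4$, $E_6$~\cite{AFKRY};
\item in type $A_1$, the massless limit of the equation was related to a generalized Mathieu equation, from which the reflection amplitude can be read off~\cite{ZMathieu,FL,BT,FG}.
\end{itemize}
To our knowledge, the prediction has not been proved in any type, and in higher rank no analytic derivation from the TBA equations has been given.
In this paper we prove it for all types $ADE$.

\paragraph*{\textbf{Main result}}
Let $\fg$ be a simply laced simple Lie algebra of rank $r$ with Coxeter number $h$, and let $G$ be the adjacency matrix of its Dynkin diagram.
We identify a Cartan subalgebra $\fh$ with its dual so that $(\alpha,\alpha)=2$ for all roots.
Let $\alpha_j$ and $\omega_j$ $(1\le j\le r)$ be the simple roots and the fundamental weights, $\rho=\sum_j\omega_j$, and $\alpha_0$ the lowest root.
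Define $n_j$ by $\sum_{j=0}^rn_j\alpha_j=0$ and $n_0=1$, and put $\kappa=(\prod_jn_j^{n_j})^{1/2h}$.
The masses $m_j>0$ are defined by
\[
Gm=2\cos(\pi/h)\,m,\qquad \textstyle\sum_jm_j^2=2h .
\]
Let $b>0$ be the coupling constant. Everything below is invariant under $b\mapsto1/b$, so we assume $b\le1$. Put
\[
B=\frac{b^2}{1+b^2},\quad B'=1-B,\quad y_0=\frac{\pi}{h},\quad y_1=\frac{\pi(B'-B)}{h},\quad
\varsigma=\sin\frac{\pi B}{h}\sin\frac{\pi B'}{h}.
\]
Then $0\le y_1<y_0$ and $\cos y_1-\cos y_0=2\varsigma$.
The \emph{TBA equations} are
\begin{equation}\label{eq:TBA}
\varepsilon_j(x)=m_jR\cosh x-\sum_k(\varphi_{jk}*L_k)(x),\qquad L_k=\log(1+e^{-\varepsilon_k}),
\end{equation}
where $\int\varphi(x)e^{itx}dx=(2\cosh y_1t-G)(2\cosh y_0t-G)^{-1}$.
By a solution we mean continuous real functions $\varepsilon_j$ such that $\varepsilon_j-m_jR\cosh x$ is bounded.
There is exactly one solution (Proposition~\ref{prop:TBA}), and
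\[
c(R):=\frac{3R}{\pi^2}\sum_jm_j\int_{\RR}L_j(x)\cosh x\,dx .
\]
We define
\begin{equation}\label{eq:scales}
D_0=\frac{2\pi h\,\Gamma(1/h)}{\kappa\,\Gamma(B/h)\Gamma(B'/h)},\qquad
\theta_R=\log\frac{2D_0}{R},\qquad \ell=\theta_R-\log(B^BB'^{B'}),
\end{equation}
and $\delta_b(t)=\im\bigl(\log\Gamma(1+ibt)+\log\Gamma(1+it/b)\bigr)$.
The \emph{quantization condition} for $P\in\fh_{\RR}$ is
\begin{equation}\label{eq:quant}
h(b+b^{-1})\,\ell\,P+\sum_{\alpha>0}\delta_b\bigl((\alpha,P)\bigr)\,\alpha=\pi\rho .
\end{equation}
This is \cite[(48), (51)]{AFKRY} after substituting the mass--coupling relation \cite[(7)]{AFKRY}.
For small $R$, the contraction principle shows that \eqref{eq:quant} has a unique solution $P=P(R)$ with $|P|\le1$.

\begin{theorem}\label{thm:main}
For every $\gamma<h(1+b^2)$, we have
\[
c(R)=r-12|P(R)|^2+\frac{3\sin(\pi/h)}{2\pi\varsigma}R^2+O(R^\gamma)\qquad(R\to0).
\]
\end{theorem}

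Since $h\geq2$, we may take $\gamma>2$.
The term in $R^2$ is the bulk free energy found by Destri and de Vega~\cite{DdV}.
Expanding \eqref{eq:quant} with $\sum_{\alpha>0}(\alpha,P)\alpha=hP$ and $|\rho|^2=rh(h+1)/12$, we obtain the following.

\begin{corollary}
Let $l=2h(b+b^{-1})(\ell-\gamma_E)$, where $\gamma_E$ is Euler's constant.
Then $c(R)$ has an asymptotic expansion in powers of $1/l$ which agrees to all orders with that of $r-12|P|^2$. It begins
\[
c(R)=r-rh(h+1)\Bigl(\frac{2\pi}{l}\Bigr)^2+\frac{8\zeta(3)}{\pi}(b^3+b^{-3})\sum_{\alpha>0}(\alpha,\rho)^4\Bigl(\frac{2\pi}{l}\Bigr)^5+O(l^{-7}).
\]
\end{corollary}

Theorem~\ref{thm:main} is a statement about the integral equations \eqref{eq:TBA}.
We do not construct the field theory, and we treat neither complex couplings nor the non-simply laced theories of~\cite{ABFKR}.

\paragraph*{\textbf{T-systems and a comparison principle}}
The equations \eqref{eq:TBA} are an integral form of the T-system
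\begin{equation}\label{eq:T}
Q_j(\theta+iy_0)Q_j(\theta-iy_0)=\prod_kQ_k(\theta)^{G_{jk}}+Q_j(\theta+iy_1)Q_j(\theta-iy_1),
\end{equation}
which was studied in type $A_1$ in~\cite{Z00}.
In higher rank the off-diagonal entries of $\varphi$ change sign.
However, \eqref{eq:T} is a monotone boundary condition for the subharmonic functions $\log|Q_j|$ in a strip.
In Section~\ref{sec:strip} we prove a comparison principle for it.
We bound the sum on the right of \eqref{eq:T} tropically, and use one positive function that is strictly subadditive for both monomials.
This is a continuous form of the strictly subadditive labelings of Galashin and Pylyavskyy~\cite{GP}, and of the simultaneous positivity of Mizuno~\cite[Section 5]{Miz}.

\paragraph*{\textbf{Differential equations}}
In Section~\ref{sec:ODE} we construct entire solutions of \eqref{eq:T}, depending on a parameter $p\in\fh$, from a $\fg$-valued version of Al.~Zamolodchikov's generalized Mathieu equation~\cite{ZMathieu}.
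The construction follows the ODE/IM correspondence~\cite{DT}, and in particular the $\Psi$-system of~\cite{DDMST,Sun,MRV}.
In Section~\ref{sec:gamma} we compute the behaviour of these solutions as $\re\theta\to-\infty$. This is where the Gamma functions appear.

To relate such solutions to \eqref{eq:TBA}, one has to know that they have no zeros in the strip.
We prove this in Section~\ref{sec:UV} by showing that a zero would force $c(R)>r$ for small $R$, which convexity forbids.
We then show that \eqref{eq:quant} allows a solution to be glued to its mirror image.
The comparison principle bounds the distance from the glued function to the true solution.

Throughout the paper $\fg$ and $b$ are fixed, and $C$ denotes a constant that may change from line to line.

\section{T-systems in a strip}\label{sec:strip}
\subsection{Comparison principle}
Let $\Sigma=\{\theta=x+iy: |y|\le y_0\}$.
All real valued functions on subsets of $\Sigma$ will be invariant under $\theta\mapsto\bar\theta$.
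For $f=(f_1,\dots,f_r)$ and a real function $D$ on $\RR$, we put
\[
N^D_j[f](x)=2f_j(x+iy_0)-\log\Bigl(e^{(Gf)_j(x)}+e^{2f_j(x+iy_1)-m_jD(x)}\Bigr).
\]
If $f$ takes the value $-\infty$, an upper bound on $N^D[f]$ is read after exponentiating.

Suppose that $Q_1,\dots,Q_r$ are entire, real on $\RR$, and satisfy \eqref{eq:T}.
Let $D$ be a real linear combination of $e^{\theta}$ and $e^{-\theta}$.
From $Gm=2m\cos y_0$ and $\cos y_1-\cos y_0=2\varsigma$ we obtain
\begin{equation}\label{eq:QtoN}
f_j=\log|Q_j|+\frac{m_j}{4\varsigma}\re D\quad\Longrightarrow\quad N^D[f]\le0,
\end{equation}
with equality at every $x$ where all $Q_k(x)$ are positive.

\begin{lemma}\label{lem:comp}
Let $\Omega=\Sigma\cap\{x_1\le x\le x_2\}$ and $\eta\ge0$.
Let $f:\Omega\to[-\infty,\infty)^r$ be upper semicontinuous and $g:\Omega\to\RR^r$ continuous. Suppose that
\begin{enumerate}
\item $f_j-g_j+\eta y^2/2$ is subharmonic in the interior of $\Omega$,
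\item $f_j-g_j\le\eta$ on the two vertical sides,
\item $N_j^D[f]\le\eta$ and $N_j^D[g]\ge-\eta$ on $[x_1,x_2]$,
\end{enumerate}
for all $j$. Then $f_j-g_j\le C\eta(1+(x_2-x_1)^2)$ on $\Omega$, where $C$ depends only on $\fg$ and $b$.
\end{lemma}
\begin{proof}
Put $\beta_j=m_j\bigl(1+(x_2-x_1)^2-(x-x_1)^2+y^2/2\bigr)$. Then $\beta_j\ge m_j$, $\Delta\beta_j=-m_j$, and
\begin{equation}\label{eq:subadd}
\max\{(G\beta)_j(x),\,2\beta_j(x+iy_1)\}\le2\beta_j(x+iy_0)-m_j(y_0^2-y_1^2).
\end{equation}
Let $t$ be the maximum of $(f_j-g_j)/\beta_j$ over $j$ and $\Omega$, and suppose that $t>\eta/\min_jm_j$.
By (2), the maximum is not attained on a vertical side.
By (1), the function $f_j-g_j-t\beta_j$ has no interior maximum.
Hence the maximum is attained at a point $x+iy_0$, for some $j$.
We use (3) and the inequality $\log(e^{a}+e^{a'})-\log(e^{d}+e^{d'})\le\max(a-d,a'-d')$ to get
\[
2t\beta_j(x+iy_0)\le2\eta+t\max\{(G\beta)_j(x),\,2\beta_j(x+iy_1)\}.
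\]
By \eqref{eq:subadd}, $t\,m_j(y_0^2-y_1^2)\le2\eta$.
\end{proof}

\begin{lemma}\label{lem:half}
Let $d$ be continuous on $\Sigma\cap\{x\ge X\}$ and harmonic in the interior.
Suppose that $d\le0$ for $x=X$, that $\limsup_{x\to\infty}d\le0$ uniformly in $y$, and that $d(x+iy_0)\le a(x)d(x)$ with $0\le a(x)\le\cos y_0$.
Then $d\le0$.
\end{lemma}
\begin{proof}
A positive maximum $t$ would be attained at some $x+iy_0$, and then $t\le t\cos y_0$.
\end{proof}

\subsection{Solutions of the TBA equations}
We write $m\cdot f=\sum_jm_jf_j$ and put $c_1=\pi h/(12D_0\sin y_0)$.

\begin{proposition}\label{prop:TBA}
For each $R>0$, the equations \eqref{eq:TBA} have a unique solution.
It is given by $\varepsilon_j(x)=m_jR\cosh x-2f^R_j(x+iy_1)+(Gf^R)_j(x)$, where $f^R$ is the unique bounded continuous function on $\Sigma$ that is harmonic in the interior and satisfies $N^{R\cosh}[f^R]=0$.
We have $0\le f^R(\theta)=f^R(-\theta)=O(e^{-|x|/2})$, and $g^R(\theta):=f^R(\theta+\theta_R)$ satisfies
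\begin{equation}\label{eq:cR}
\sup_{x\in\RR}e^x\,m\cdot g^R(x)=\lim_{x\to+\infty}e^x\,m\cdot g^R(x)=c_1\,c(R).
\end{equation}
\end{proposition}
\begin{proof}
On the line $\im\theta=y$, the bounded harmonic extension of a boundary function is its convolution with a probability density whose Fourier transform is $\cosh yt/\cosh y_0t$.
Since $\|G\|<2$, a Neumann series shows that for each bounded continuous $L$ there is a unique bounded harmonic $f$ with
\begin{equation}\label{eq:Lf}
2f(x+iy_0)-Gf(x)=L(x),
\end{equation}
and that $f\ge0$ if $L\ge0$.
Comparing Fourier transforms of the kernels gives $(\varphi*L)(x)=2f(x+iy_1)-Gf(x)$.
Thus solutions of \eqref{eq:TBA} correspond to bounded harmonic solutions of $N^{R\cosh}[f]=0$.

Consider the map sending $f$ to the harmonic extension of $\frac12\log\bigl(e^{(Gf)_j(x)}+e^{2f_j(x+iy_1)-m_jR\cosh x}\bigr)$.
It is monotone. It increases the function $0$, and it decreases the constant function $tm$ for large $t$.
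So the iterates of $0$ converge to a bounded solution.

For any bounded solution, $L$ decays doubly exponentially.
Multiplying \eqref{eq:Lf} by $m$, we get $m\cdot f=K*(m\cdot L)$ on $\RR$, where $K$ has Fourier transform $(2\cosh y_0t-2\cos y_0)^{-1}$. Explicitly,
\begin{equation}\label{eq:K}
K(x)=\frac{\sinh (h-1)x}{2y_0\sin y_0\,\sinh hx}\le\frac{e^{-|x|}}{2y_0\sin y_0},
\end{equation}
and the two sides are asymptotically equal as $|x|\to\infty$.
As $f\ge0$, it follows that $f=O(e^{-|x|})$ on $\RR$, and by \eqref{eq:Lf} on the boundary of $\Sigma$.
Comparison with $\re e^{\pm\theta/2}$ gives $f=O(e^{-|x|/2})$ on $\Sigma$.
Applying Lemma~\ref{lem:comp} on $|x|\le X$ and letting $X\to\infty$, we obtain uniqueness, and hence evenness.
Finally, \eqref{eq:cR} follows from \eqref{eq:K}, the evenness of $L$, and $Re^{\theta_R}=2D_0$.
\end{proof}

\subsection{The massless limit}
\begin{proposition}\label{prop:chiral}
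The function $c(R)$ is non-increasing, and $c(R)\le r$.
As $R\searrow0$, the functions $g^R$ increase to a continuous function $g\geq0$ on $\Sigma$ that is harmonic in the interior.
It satisfies $N^{D}[g]=0$ for $D=D_0e^x$, and $m\cdot g(x)\le c_1r\,e^{-x}$ on $\RR$.
\end{proposition}
\begin{proof}
We have $N^D[g^R]=0$ for $D=D_0(e^x+e^{-x-2\theta_R})$, and this $D$ decreases as $R$ decreases.
By Lemma~\ref{lem:comp} on large rectangles, $g^R$ increases as $R$ decreases. By \eqref{eq:cR}, so does $c(R)$.

Consider the Yang--Yang functional
\[
\mathcal Y_R(L)=\frac12\langle L,L-\varphi*L\rangle_{L^2}+\sum_j\int_\RR\Bigl(m_jR\cosh x\,L_j+\int_0^{L_j}\log(1-e^{-t})\,dt\Bigr)dx
\]
on non-negative, doubly exponentially decaying functions.
Its quadratic part has the symbol $(2\cosh y_0t-2\cosh y_1t)(2\cosh y_0t-G)^{-1}\ge0$, so $\mathcal Y_R$ is convex.
Its Euler--Lagrange equation is \eqref{eq:TBA}. Hence the solution $L^R$ is a minimizer, and we denote the minimum by $\mathcal Y(R)$.
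Dropping the quadratic part and minimizing pointwise, we get
\[
\mathcal Y(R)\ge-\sum_j\int_\RR\mathrm{Li}_2(e^{-m_jR\cosh x})\,dx=-\frac{\pi^2}{3}r\log\frac1R+O(1)\qquad(R\to0).
\]
On the other hand, $\mathcal Y(qR)\le\mathcal Y_{qR}(L^R)=\mathcal Y(R)-(1-q)\pi^2c(R)/3$ for $0<q<1$.
Iterating this and using the monotonicity of $c$, we obtain $(1-q)c(R)\le r\log(1/q)$.
Letting $q\to1$ gives $c(R)\le r$.

By \eqref{eq:cR}, the limit $g$ satisfies the stated bound on $\RR$, so it is harmonic in the interior by Harnack's theorem.
Passing to the limit in the boundary condition shows that $N^D[g]=0$ and that the boundary values of $g$ are continuous.
By monotone convergence $g$ is their Poisson integral, so it is continuous on $\Sigma$.
\end{proof}

\section{Solutions of the T-system from differential equations}\label{sec:ODE}
\subsection{Preliminaries on the cyclic element}
For $0\le j\le r$, choose Chevalley basis vectors $E_j\in\fg_{\alpha_j}$ and $F_j\in\fg_{-\alpha_j}$ with $[E_j,F_j]=\alpha_j$.
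Put $E=\sum_{j\ge1}E_j$ and $\Lambda=E+E_0$.
Since $\prod_{j\geq0}(\kappa^{-2}n_j)^{n_j}=1$, there is a compact form of $\fg$ for which $E_j^\dagger=\kappa^{-2}n_jF_j$ for $0\le j\le r$.
Then $[\Lambda,\Lambda^\dagger]=0$ and $(\Lambda,\Lambda^\dagger)=h\kappa^{-2}$.

Let $\zeta=e^{2\pi i/h}$, and grade $\fg$ by $\ZZ/h\ZZ$ using $\zeta^{\ad\rho}$. The part of degree $0$ is $\fh$, and $\Lambda$ has degree $1$.
We use the following results of Kostant~\cite{Kostant}.
The centralizer $\fh'$ of $\Lambda$ is a Cartan subalgebra, on which $\zeta^{\ad\rho}$ acts as a Coxeter element.
The part of $\fh'$ of degree $0$ is zero, so $\fh\perp\fh'$, and its parts of degrees $\pm1$ are lines.

Let $V_j$ be the irreducible module of highest weight $\omega_j$.
The irreducible module $U_j$ of highest weight $2\omega_j-\alpha_j=\sum_kG_{jk}\omega_k$ is a submodule of both $\bigwedge^2V_j$ and $\bigotimes_kV_k^{\otimes G_{jk}}$.
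We say that an eigenvalue $\nu$ of $\Lambda$ in a module is \emph{extreme in the direction $\phi$} if it is simple and $\re(e^{i\phi}\nu)\ge\re(e^{i\phi}\nu')$ for all eigenvalues $\nu'$.
The next lemma is essentially contained in~\cite{MRV}.

\begin{lemma}\label{lem:cyclic}
There is a colouring $o_j\in\{0,1\}$ of the nodes, with adjacent nodes coloured differently, such that the numbers $\nu_j=m_je^{-i\pi o_j/h}/(2\kappa\sin y_0)$ have the following properties.
\begin{enumerate}
\item In $V_j$, the eigenvalue $\nu_j$ is extreme in all directions $\phi$ with $|\phi-\pi o_j/h|\le\pi/h$.
Its eigenvector $u_j$ is a highest weight vector with respect to $\fh'$.
\item In each of $U_j$, $\bigwedge^2V_j$ and $\bigotimes_kV_k^{\otimes G_{jk}}$, the eigenvalue $\sum_kG_{jk}\nu_k$ is extreme in the directions $0$ and $\pi/h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a colouring, and simple roots $\alpha_j'$ and fundamental weights $\omega'_j$ for $\fh'$.
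Define $X\in\fh'$ by $\omega_j'(X)=m_je^{-i\pi o_j/h}$.
Then $\alpha'_j(X)=2im_je^{-i\pi/h}\sin y_0$ if $o_j=0$, and $\alpha'_j(X)=-2im_j\sin y_0$ if $o_j=1$.
So the real part of $e^{i\phi}X$ is strictly dominant for $0<\phi<\pi/h$.
Hence $X$ has the property (2), and the property (1) for $0\le\phi\le\pi/h$.

The product of the simple reflections of colour $1$ sends $X$ to $\bar X$.
The product of those of colour $0$ sends $X$ to $e^{-i\pi/h}X^{\rm op}$, where $X^{\rm op}$ is defined by the opposite colouring.
It follows that $X$ is a $\zeta$-eigenvector of a Coxeter element.
The spectrum of $X$ in $V_j$ is therefore stable under complex conjugation and under multiplication by $\zeta$.
This gives the full range of $\phi$ in (1), and shows that the convex hull of the spectrum has the vertices $\zeta^n\omega'_j(X)$.

All Coxeter elements are conjugate, so we can choose the simple roots such that $\Lambda=aX$ with $a\in\CC$.
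Since $\Lambda$ acts by real matrices, $\arg a\in(\pi/h)\ZZ$.
After changing the simple roots and possibly the colouring, we have $a>0$.
The roots of $\fh'$ form $r$ orbits of size $h$ under the bipartite Coxeter element, represented by the $(-1)^{o_j}\alpha_j'$~\cite{Kostant}.
Hence
\[
2h^2\kappa^{-2}=2h(\Lambda,\Lambda^\dagger)=\sum_{\alpha'}|\alpha'(\Lambda)|^2=4ha^2\sin^2y_0\sum_jm_j^2,
\]
which gives $a=1/(2\kappa\sin y_0)$.
\end{proof}

We let $u_j^*\in V_j^*$ be the eigenvector of $\Lambda$ with eigenvalue $-\nu_j$ and $\langle u_j^*,u_j\rangle=1$.

\subsection{Subdominant solutions}
For $p\in\fh$ and a scalar function $v$, we consider the equation
\begin{equation}\label{eq:ODE}
\psi'(t)+\bigl(p+E+v(t)E_0\bigr)\psi(t)=0
\end{equation}
in a finite dimensional module $V$.
The pairing of a solution in $V^*$ with a solution in $V$ is constant.

\begin{lemma}\label{lem:WKB}
Let $u\in V$ be an eigenvector of $\Lambda$ with eigenvalue $\nu$.
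Let $I\subset\RR$ be an interval unbounded to the right, and $z$ a nowhere vanishing smooth function on $I$ with $z^h=v$.
Suppose that the first three derivatives of $\log z$ are bounded by $M$, and that $\re\int_t^{t'}(\nu-\nu')z\ge-M$ for all $t<t'$ and all eigenvalues $\nu'$.
Suppose also that $(1+|p|)^2(\sup|z|^{-1}+\int_I|z|^{-1})$ is sufficiently small in terms of $M$ and $V$.
Put
\[
\hat p=p-\frac{z'}{z}\rho,\qquad\mu=\nu z+\frac{\kappa^2(\hat p,\hat p)\bar\nu}{2hz}.
\]
Then there is a $\fg$-valued function $Y=O((1+|p|)/|z|)$, independent of $V$, such that \eqref{eq:ODE} has a unique solution
\[
\psi=z^{-\rho}e^{Y}e^{-\int^t\mu}\chi\quad\text{with}\quad\chi(t)\to u\quad(t\to+\infty).
\]
It satisfies $\chi=u+O\bigl((1+|p|)^3\int_t^\infty|z|^{-2}\bigr)$.
The analogous statement holds in $V^*$ as $t\to-\infty$, with $-\nu$ in place of $\nu$, if $I$ is unbounded to the left.
\end{lemma}
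\begin{proof}
The function $z^\rho\psi$ is annihilated by $\partial_t+z\Lambda+\hat p$.
We conjugate this operator by $e^{-Y}$, where $Y=Y_1/z+Y_2/z^2$.
Since $\fh\perp\fh'$, we can choose $Y_1\in[\Lambda,\fg]$ of degree $-1$ with $[\Lambda,Y_1]=-\hat p$.
This removes the term of order $z^0$. The coefficient of $z^{-1}$ is
\[
[\Lambda,Y_2]+\tfrac12[\hat p,Y_1]+z(Y_1/z)'.
\]
We choose $Y_2$ so that this is the projection of $\frac12[\hat p,Y_1]$ to $\fh'$.
The projection has degree $-1$, so it is a multiple of $\Lambda^\dagger$, and its pairing with $\Lambda$ is $\frac12(\hat p,\hat p)$.
The operator thus becomes
\[
\partial_t+A+\mathcal R,\qquad A=z\Lambda+\frac{\kappa^2(\hat p,\hat p)}{2hz}\Lambda^\dagger,\qquad\mathcal R=O\bigl((1+|p|)^3|z|^{-2}\bigr).
\]
The matrices $A(t)$ are simultaneously diagonalizable, and $Au=\mu u$.
The conditions on $\chi$ are equivalent to the Volterra equation
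\[
\chi(t)=u+\int_t^\infty\exp\Bigl(\int_t^{t'}(A-\mu)\Bigr)\mathcal R(t')\chi(t')\,dt'.
\]
The exponential is bounded by hypothesis, so iteration gives the result. The dual case is the same.
\end{proof}

Let $v=e^{\sigma+t/B}+ae^{-t/B'}$ with $|\im\sigma-\pi o_j|\le\pi$, and put $z_+=e^{(\sigma+t/B)/h}$.
Since $hB>BB'$, the difference $v^{1/h}-z_+$ is integrable at $+\infty$.
By Lemmas~\ref{lem:cyclic} and~\ref{lem:WKB}, there is a unique solution $\Psi_j(t;\sigma,a)$ in $V_j$ with
\begin{equation}\label{eq:Psi}
e^{hB\nu_jz_+}z_+^\rho\Psi_j\to u_j\qquad(t\to+\infty).
\end{equation}
The Volterra iteration shows that it is continuous in $(\sigma,a,p)$, and holomorphic in the interior of the domain.
By uniqueness,
\begin{equation}\label{eq:cov}
\Psi_j(t+t_0;\sigma,a)=\Psi_j(t;\sigma+t_0/B,ae^{-t_0/B'})
\end{equation}
for real $t_0$. Since solutions are entire in $t$, this identity extends $\Psi_j$ to an entire function of all its arguments.

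In the same way, for $v=ae^{t/B}+e^{\tau-t/B'}$ and $z_-=e^{(\tau-t/B')/h}$, we get an entire family of solutions $\Phi_j(t;\tau,a)$ in $V_j^*$.
For $|\im\tau-\pi o_j|\le\pi$ it is characterized by $e^{hB'\nu_jz_-}z_-^\rho\Phi_j\to u_j^*$ as $t\to-\infty$.

\subsection{Q-functions}
By \eqref{eq:cov} and its analogue for $\Phi_j$, the pairing
\[
W_j(\sigma,\tau)=\langle\Phi_j(t;\tau,e^\sigma),\Psi_j(t;\sigma,e^\tau)\rangle
\]
depends only on $B\sigma+B'\tau$ and $p$.

\begin{definition}
We put $Q_j(\theta;p)=W_j(\sigma,\tau)$, where $B\sigma+B'\tau=h\theta+i\pi o_j$.
\end{definition}

\begin{proposition}\label{prop:Q}
The entire functions $Q_j$ have the following properties.
\begin{enumerate}
\item As $\re\theta\to+\infty$ in $\Sigma$, uniformly for bounded $p$,
\[
\log Q_j=-\frac{m_jD_0}{4\varsigma}e^\theta+\frac{m_jc_1}{2h}\bigl(r+12BB'(p,p)\bigr)e^{-\theta}+O(e^{-2\theta}).
\]
\item $Q_j(\bar\theta;\bar p)=\overline{Q_j(\theta;p)}$, and $Q_j(\theta;wp)=Q_j(\theta;p)$ for all $w$ in the Weyl group.
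\item They satisfy \eqref{eq:T}.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take $\sigma=\tau=h\theta+i\pi o_j$.
We apply Lemma~\ref{lem:WKB} on $I=\RR$ with $z=e^{\theta+i\pi o_j/h}z_0$, where $z_0=(e^{t/B}+e^{-t/B'})^{1/h}$.
The factors $z^{-\rho}e^Y$ cancel in the pairing, and we obtain
\[
\log Q_j=|\nu_j|e^\theta\int_\RR(z_0-e^{t/hB}-e^{-t/hB'})\,dt+\frac{\kappa^2|\nu_j|}{2h}e^{-\theta}\int_\RR\frac{(\hat p,\hat p)}{z_0}\,dt+O(e^{-2\theta}).
\]
The substitution $s=e^{t/BB'}$ turns these into Beta integrals.
With $J=BB'\,\Gamma(B/h)\Gamma(B'/h)/\Gamma(1/h)$, the first integral equals
\[
BB'\frac{\Gamma(-B/h)\Gamma(-B'/h)}{\Gamma(-1/h)}=-\frac{\pi hBB'\sin y_0}{\varsigma J}.
\]
Moreover $\int z_0^{-1}=J$, $\int z_0'z_0^{-2}=0$ and $\int z_0'^2z_0^{-3}=J/(h(h+1)BB')$.
So the second integral equals $J\bigl((p,p)+r/(12BB')\bigr)$.
Inserting $D_0=2\pi hBB'/(\kappa J)$ gives (1).

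(2) For real $\theta$ and $p$, and $\sigma,\tau$ as above, the equation is real.
The vectors $e^{-i\pi o_j\rho/h}u_j$ and $e^{-i\pi o_j\rho/h}u_j^*$ are dual eigenvectors for a simple real eigenvalue of the real matrix $E+(-1)^{o_j}E_0$.
Hence $Q_j$ is real.
For $k\ge1$, conjugation by $\exp((\alpha_k,p)F_k)$ fixes $E_0$ and sends $p+E$ to $s_kp+E$.
This element preserves the normalizations of $\Psi_j$ and $\Phi_j$, because $z^\rho F_kz^{-\rho}=F_k/z$.

(3) Let $\theta$ be real, and put $\sigma=\tau=h\theta+i\pi(1-o_j)$ and $\sigma'=\tau'=\sigma-2\pi i(-1)^{o_j}$.
The functions $\Psi_j(t;\sigma,a)$ and $\Psi_j(t;\sigma',a)$ solve the same equation, and \eqref{eq:Psi} applies to both.
By Lemma~\ref{lem:cyclic}(2) and the uniqueness in Lemma~\ref{lem:WKB}, the two functions
\begin{equation}\label{eq:psisystem}
\Psi_j(t;\sigma,a)\wedge\Psi_j(t;\sigma',a)\qquad\text{and}\qquad\textstyle\bigotimes_k\Psi_k(t;\sigma,a)^{\otimes G_{jk}}
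\end{equation}
are nonzero constant multiples of one and the same solution in $U_j$.
The same holds for the restrictions to $U_j$ of the corresponding products of the $\Phi_k$. Pairing them, we get
\[
W_j(\sigma,\tau)W_j(\sigma',\tau')-W_j(\sigma',\tau)W_j(\sigma,\tau')=C_j\prod_kW_k(\sigma,\tau)^{G_{jk}}
\]
with a constant $C_j$. This is \eqref{eq:T} with a factor $C_j$ in front of the product.
Letting $\theta\to+\infty$ and using (1), we find $C_j=1$.
\end{proof}

\section{Connection coefficients}\label{sec:gamma}
\subsection{A Gamma product formula}
For $\xi\in\fh$, consider the equation
\begin{equation}\label{eq:Bessel}
\psi'+(\xi+E+e^tE_0)\psi=0 .
\end{equation}
For $\xi=0$ it is the rigid connection of Frenkel and Gross~\cite{FrG}.
Let $\psi_j(t;\xi)$ be the solution in $V_j$ with $\exp(h\nu_je^{t/h})e^{t\rho/h}\psi_j\to u_j$ as $\re t\to+\infty$ on the line $\im t=\pi o_j$.
By substitution,
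\begin{equation}\label{eq:Psi0}
\Psi_j(t;\sigma,0)=B^\rho\psi_j(\sigma+t/B+h\log B;Bp).
\end{equation}

Suppose that $\xi$ is small or generic.
Then \eqref{eq:Bessel} has a unique fundamental solution $H(e^t)e^{-t(\xi+E)}$ with $H$ entire and $H(0)=1$.
We write $\psi_j=H(e^t)e^{-t(\xi+E)}\ba_j(\xi)$.

Let $\lambda$ be an extremal weight of $V_j$.
Let $\sv_\lambda$ be a vector of weight $\lambda$ obtained from a fixed highest weight vector by the standard lifts of Weyl group elements.
For generic $\xi$, the matrix $\xi+E$ has an eigenvector $\tilde\sv_\lambda=\sv_\lambda+(\text{terms of higher weight})$.
We denote by $A_\lambda(\xi)$ the coefficient of $\tilde\sv_\lambda$ in the decomposition of $\ba_j$ into eigenvectors.
For a root $\alpha$, put $\hat\alpha(\xi)=(\alpha,\xi)$ if $\alpha>0$ and $\hat\alpha(\xi)=1+(\alpha,\xi)$ if $\alpha<0$. We define
\[
\Gamma_\lambda(\xi)=\prod_{\alpha:\,(\lambda,\alpha)>0}\Gamma(\hat\alpha(\xi))^{(\lambda,\alpha)} .
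\]

\begin{theorem}\label{thm:gamma}
For every extremal weight $\lambda$ of $V_j$, there are a constant $C\ne0$ and $\lambda'\in\fh_\RR$ such that $A_\lambda(\xi)=Ce^{i(\lambda',\xi)}\Gamma_\lambda(\xi)$.
\end{theorem}
\begin{proof}
Put $C_\lambda=A_\lambda/\Gamma_\lambda$. We divide the proof into four steps.

\emph{Step 1: $C_\lambda$ is periodic up to sign.}
Put $\hat E_k=e^{\delta_{k0}t}E_k$ and $\hat F_k=e^{-\delta_{k0}t}F_k$ for $0\le k\le r$.
Let $\hat s_k\xi=\xi-\hat\alpha_k(\xi)\alpha_k$ be the simple affine reflections, with linear parts $s_k$.
A direct computation shows that the Miura transformation $\exp(\hat\alpha_k(\xi)\hat F_k)$ maps solutions of \eqref{eq:Bessel} for $\xi$ to solutions for $\hat s_k\xi$.
It maps $\psi_j(t;\xi)$ to $\psi_j(t;\hat s_k\xi)$, because $e^{t\rho/h}\hat F_ke^{-t\rho/h}=e^{-t/h}F_k$.

For generic $\xi$, the solution $\psi^\lambda=e^{-t(\lambda,\xi)}H(e^t)\tilde\sv_\lambda$ can be constructed recursively in the form
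\[
\psi^\lambda=e^{-t(\lambda,\xi)}\bigl(1+\text{a series of non-empty monomials in }\hat E_0,\dots,\hat E_r\bigr)\sv_\lambda .
\]
Suppose that $n=(\lambda,\alpha_k)\ge0$.
By considering the monodromy under $t\mapsto t+2\pi i$, we see that the image of $\psi^\lambda(t;\xi)$ is a multiple of $\psi^{s_k\lambda}(t;\hat s_k\xi)$.
To find the multiple, we take the coefficient of $e^{-t(\lambda,\xi)-tn\delta_{k0}}\sv_{s_k\lambda}$.
Only the terms $\hat F_k^{n+n'}\hat E_k^{n'}\sv_\lambda$ can contribute, and $E_k\sv_\lambda=0$.
Since $F_k^n\sv_\lambda/n!=\pm\sv_{s_k\lambda}$, we obtain
\[
A_{s_k\lambda}(\hat s_k\xi)=\pm\hat\alpha_k(\xi)^nA_\lambda(\xi).
\]
The reflection $\hat s_k$ permutes the affine functions $\hat\alpha$ with $\alpha\ne\pm\alpha_k$. Therefore
\[
\Gamma_{s_k\lambda}(\hat s_k\xi)/\Gamma_\lambda(\xi)=\Gamma(1+\hat\alpha_k(\xi))^n/\Gamma(\hat\alpha_k(\xi))^n=\hat\alpha_k(\xi)^n.
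\]
Thus $C_{s_k\lambda}(\hat s_k\xi)=\pm C_\lambda(\xi)$. This relation is symmetric in $\lambda$ and $s_k\lambda$, so it holds for all $\lambda$.
Consequently $C_{w\lambda}(w\xi)=\pm C_\lambda(\xi)$ for $w$ in the Weyl group, and $C_\lambda(\xi+\beta)=\pm C_\lambda(\xi)$ for $\beta$ in the root lattice.

\emph{Step 2: $C_\lambda$ is entire of finite order.}
By Step 1 we may assume that $\lambda$ is the lowest weight.
The function $\chi=e^{t\rho/h}\psi_j$ satisfies $\chi'+(\xi-\rho/h+e^{t/h}\Lambda)\chi=0$.
Apply Lemma~\ref{lem:WKB} where $|e^{t/h}|\ge C(1+|\xi|)^2$, and then Gronwall's inequality.
This gives $|\chi(0)|\le\exp(C(1+|\xi|)^2)$.

Let $\xi$ lie in the tube where $\re(\alpha,\xi-\rho/h)<0$ for all $\alpha>0$.
Among the weights of $V_j$, the real part of the pairing with $\xi-\rho/h$ is then largest exactly at $\lambda$.
Since $e^{t/h}$ is integrable at $-\infty$, the function $e^{t(\lambda,\xi-\rho/h)}\chi(t)$ converges as $t\to-\infty$.
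The limit is holomorphic in $\xi$ and bounded by $C|\chi(0)|$, and for generic $\xi$ it equals $A_\lambda\sv_\lambda$.
As $1/\Gamma_\lambda$ is entire of order one, $C_\lambda$ is holomorphic of finite order in the tube.
The tube contains a fundamental domain for the root lattice, and the claim follows from Step 1.

\emph{Step 3: $C_\lambda$ is not identically zero.}
The orbit of a highest weight vector, together with $0$, is a closed cone $\mathcal C\subset V_j$.
It contains $u_j$ and is preserved by the flow of \eqref{eq:Bessel}.
Truncating the Volterra equation of Lemma~\ref{lem:WKB} exhibits $\psi_j$ as a limit of solutions with values in $\mathcal C$.
For small $\xi$ we have $\ba_j=\lim_{t\to-\infty}e^{t(\xi+E)}\psi_j(t)$, so $\ba_j\in\mathcal C\setminus\{0\}$.
For generic $\xi$, the element $\xi+E$ is conjugate to $\xi$ under the positive unipotent subgroup.
By the Bruhat decomposition, every nonzero vector of $\mathcal C$ has a nonzero component of some extremal weight.
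Hence some $C_\lambda$ is not identically zero, and by Step 1 none is.

\emph{Step 4: $C_\lambda$ has no zeros.}
By \eqref{eq:psisystem} and \eqref{eq:Psi0}, the vectors $\ba_j\wedge e^{\pm2\pi i(\xi+E)}\ba_j$ and $\bigotimes_k\ba_k^{\otimes G_{jk}}$ agree in $U_j$ up to a nonzero constant, for the sign $\pm=(-1)^{o_j}$.
Take the components along the eigenvector of weight $2\omega_j-\alpha_j$.
We find that $A_{\omega_j}A_{s_j\omega_j}\sin\pi(\alpha_j,\xi)$ and $\prod_kA_{\omega_k}^{G_{jk}}$ differ by the exponential of an affine function.
On the other hand,
\[
\Gamma_{\omega_j}\Gamma_{s_j\omega_j}=\Gamma\bigl((\alpha_j,\xi)\bigr)\Gamma\bigl(1-(\alpha_j,\xi)\bigr)\prod_k\Gamma_{\omega_k}^{G_{jk}} .
\]
So $C_{\omega_j}C_{s_j\omega_j}$ and $\prod_kC_{\omega_k}^{G_{jk}}$ have the same divisor.
Let $Z_j$ be the divisor of $\prod_wC_{\omega_j}(w\xi)$, where $w$ runs over the Weyl group.
Summing over the Weyl group and using Step 1, we get $2Z_j=\sum_kG_{jk}Z_k$.
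The Cartan matrix is invertible, so all $Z_j$ vanish.

An entire function of finite order without zeros is the exponential of a polynomial.
By Step 1, translation by a root changes this polynomial by a constant in $i\pi\ZZ$.
Hence it is affine, with purely imaginary linear part.
\end{proof}

\begin{example}
Let $\fg=\mathfrak{sl}_2$, $E_0=F_1$, and $p=\mathrm{diag}(a,-a)$.
The first component of a solution of \eqref{eq:ODE} satisfies $\psi''=(a^2+v)\psi$, which is the generalized Mathieu equation.
For \eqref{eq:Bessel} with $\xi=\mathrm{diag}(a,-a)$, the first component of $\psi_1$ is a multiple of the Bessel function $K_{2a}(2e^{t/2})$.
Theorem~\ref{thm:gamma} recovers the factors $\Gamma(\pm2a)$ in its expansion at $t=-\infty$.
\end{example}

\subsection{Behaviour of the Q-functions on the left}
\begin{proposition}\label{prop:left}
For small $p$ there are vectors $\ba_j^+\in V_j$ and $\ba_j^-\in V_j^*$, holomorphic in $p$, such that the functions
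\[
Q_j^0(\theta;p)=\langle\ba_j^-,e^{\vartheta(p+E)}\ba_j^+\rangle,\qquad\vartheta=-h\theta-i\pi o_j,
\]
have the following properties.
\begin{enumerate}
\item For $x=\re\theta\le0$ and $|\im\theta|\le2y_0$,
\[
|Q_j-Q_j^0|\le C(1+|x|)^Ce^{-h(1+b^2)|x|+C|p||x|}.
\]
\item The $Q^0_j$ satisfy \eqref{eq:T} and the symmetries of Proposition~\ref{prop:Q}(2).
\item Let $p$ be a real or imaginary multiple of a strictly dominant vector.
Then $Q_j^0$ is a linear combination of the $e^{-h\theta(\lambda,p)}$, where $\lambda$ runs over the weights of $V_j$.
The coefficient for $\lambda=\omega_j$ is
\[
C_j\,(B^BB'^{B'})^{-h(\omega_j,p)}\prod_{\alpha>0}\left(\frac{\Gamma(1+B(\alpha,p))\,\Gamma(1+B'(\alpha,p))}{(\alpha,p)}\right)^{(\omega_j,\alpha)},
\]
where $C_j$ is a nonzero real constant.
\item There are $\delta,X_0>0$ such that $|Q_j^0|\ge1$ whenever $|p|\le\delta$, $x\le-X_0$, $|\im\theta|\le2y_0$, and $-h\theta p$ is within distance $\delta$ of the segment $i[0,\pi]\rho$.
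\end{enumerate}
\end{proposition}
\begin{proof}
Write $V_j^*\cong V_{j^*}$.
The eigenvalue $-\nu_j$ is a vertex of the convex hull of the spectrum of $\Lambda$ in $V_{j^*}$, so it lies in $\zeta^{\ZZ}\nu_{j^*}$.
The same substitution as for \eqref{eq:Psi0} therefore gives
\begin{equation}\label{eq:Phi0}
\Phi_j(t;\tau,0)=\mathrm{const}\cdot(e^{i\pi}B')^\rho\,\psi_{j^*}(\tau-t/B'+h\log B'+i\pi n;-B'p)
\end{equation}
for some integer $n$.
Put $s_+=e^{\sigma+t/B}$ and $s_-=e^{\tau-t/B'}$. By \eqref{eq:Psi0} and \eqref{eq:Phi0}, we can define $\ba_j^\pm$ by
\[
\Psi_j(t;\sigma,0)=H_+(s_+)e^{-(t+B\sigma)(p+E)}\ba_j^+,\qquad
\Phi_j(t;\tau,0)=H_-(s_-)e^{-(t-B'\tau)(p+E)}\ba_j^- .
\]
Here $H_\pm(s_\pm)e^{-t(p+E)}$ is the fundamental solution for $v=s_\pm$ with $H_\pm$ entire and $H_\pm(0)=1$.
We have $\det H_\pm=1$, and $H_\pm$ acts on $V_j^*$ by the inverse transpose.

(1) Let $\sigma=\tau=-\vartheta$, and let $t$ run over the segment from $t_-=B'\tau$ to $t_+=-B\sigma$, so that $t_+-t_-=\vartheta$.
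On this segment $|s_\pm|\le1$ and $|s_+s_-|\le\eta:=e^{-h(1+b^2)|x|}$.
Put $\mathcal H=H_+(s_+)H_-(s_-)$. The expression
\[
\mathcal H'+\bigl(p+E+(s_++s_-)E_0\bigr)\mathcal H-\mathcal H(p+E)
\]
is an entire function of $(s_+,s_-)$ that vanishes on both axes, so it is $O(\eta)$.
Hence $\mathcal H^{-1}\Psi_j(t;\sigma,e^\tau)$ is annihilated by $\partial_t+p+E+O(\eta)$.

At $t_+$ we have $s_+=1$ and $|s_-|\le\eta$.
By \eqref{eq:cov} and holomorphy in $a$, the value of $\mathcal H^{-1}\Psi_j$ there is $\ba_j^++O(\eta)$.
Similarly $\mathcal H^{-1}\Phi_j=\ba_j^-+O(\eta)$ at $t_-$.
Since $E$ raises weights, $\|e^{t(p+E)}\|\le C(1+|t|)^Ce^{C|p||t|}$.
Duhamel's formula now gives (1).

(2) For small $p$, the defect of each identity is an exponential polynomial in $\theta$ with small exponents.
By (1) it decays faster than any such nonzero function as $\theta\to-\infty$, so it vanishes.

(3) The element $p+E$ is conjugate to $p$, and $(\omega_j,p)$ is a simple eigenvalue.
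By \eqref{eq:Psi0} and \eqref{eq:Phi0}, the coefficient is
\[
B^{-hB(\omega_j,p)}B'^{-hB'(\omega_j,p)}A_{\omega_j}(Bp)\,A_{-\omega_j}(-B'p),
\]
up to a factor $Ce^{i(\lambda',p)}$ with $C\neq0$ and $\lambda'$ real.
Theorem~\ref{thm:gamma} gives the stated formula up to a factor of the same form.
By (2) the coefficient is real for real $p$, so this factor is a real constant.

(4) We use $e^{\vartheta(p+E)}=\vartheta^\rho e^{\vartheta p+E}\vartheta^{-\rho}$.
For bounded $\vartheta p$ and $|\vartheta|\geq1$, it gives
\[
Q_j^0=\vartheta^{2(\omega_j,\rho)}\bigl(a^-a^+M_j(\vartheta p)+O(1/|\vartheta|)\bigr).
\]
Here $a^\pm$ are the lowest weight coordinates of $\ba_j^\pm$, and $M_j(\xi)$ is the matrix entry of $e^{\xi+E}$ from the lowest to the highest weight.
For a lowest weight $\lambda$ we have $\Gamma_\lambda(0)=1$. So $a^\pm\ne0$ near $p=0$, by Theorem~\ref{thm:gamma}.
Restricting to the principal $\mathfrak{sl}_2$, we see that $M_j(t\rho)$ is a nonzero constant times $(t^{-1}\sinh(t/2))^{2(\omega_j,\rho)}$.
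This does not vanish for $t\in i[0,\pi]$, and (4) follows.
\end{proof}

\section{Ultraviolet asymptotics}\label{sec:UV}
\subsection{Absence of zeros}
Let $g$ be the massless limit from Proposition~\ref{prop:chiral}.

\begin{theorem}\label{thm:zerofree}
The functions $Q_j(\theta;0)$ have no zeros in $\Sigma$, and
\[
g_j=\log|Q_j(\theta;0)|+\frac{m_jD_0}{4\varsigma}\re e^\theta .
\]
\end{theorem}
\begin{proof}
Denote the right-hand side by $q_j$, and let $D=D_0e^x$.
The function $q_j$ is subharmonic, and $N^D[q]\le0$ by \eqref{eq:QtoN}.
By Proposition~\ref{prop:Q}(1), we have $q=O(e^{-x})$ and $e^x\,m\cdot q(x)\to c_1r$ as $x\to+\infty$.
By Proposition~\ref{prop:left}(1), we have $q_j\le C\log|x|$ as $x\to-\infty$.

We first show that $q\le g$.
On the rectangle $-X^2\le x\le X$, put $\tilde g=g+CX^{-2}(\log X)(X-x)m$.
Then $N^D[\tilde g]\ge0$.
For a suitable $C$, we have $q\le\tilde g$ on the left side and $q-\tilde g\le O(e^{-X})$ on the right side.
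Lemma~\ref{lem:comp} gives $q-\tilde g\le O(X^4e^{-X})$, and we let $X\to\infty$.

Thus $d=m\cdot(g-q)$ is non-negative and superharmonic.
By the bound in Proposition~\ref{prop:chiral},
\begin{equation}\label{eq:dsmall}
\lim_{x\to+\infty}e^xd(x)=0 .
\end{equation}
Suppose that $d$ is not identically zero in the interior of $\Sigma$. Then it is positive there.
For large $x$ the $Q_j$ have no zeros, so $d$ is harmonic and continuous up to the boundary.
Since $N^D[q]\le N^D[g]$ and $d(x+iy_1)>0$, we also have $d(x+iy_0)>0$.

For large $x$, the second exponential in $N^D_j[q]$ is at most $e^{-x}$ times the first.
The convexity of $\log(e^a+e^{a'})$ therefore gives $2(g-q)_j(x+iy_0)\ge(1-e^{-x})(G(g-q))_j(x)$. Hence
\[
d(x+iy_0)\ge a(x)d(x),\qquad a(x)=(1-e^{-x})\cos y_0 .
\]
Put $\beta=\re(e^{-\theta}+e^{-3\theta/2})$.
Since $\cos(3y_0/2)<\cos y_0$, we have $\beta(x+iy_0)\le a(x)\beta(x)$ for large $x$.
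Fix a large $X$, and choose $\delta>0$ with $\delta\beta\le d$ on the segment $x=X$.
Lemma~\ref{lem:half} applied to $\delta\beta-d$ gives $d(x)\ge\delta e^{-x}$ for $x\ge X$, contradicting \eqref{eq:dsmall}.

Therefore $q=g$ in the interior.
Since $g$ is continuous on $\Sigma$, no $Q_j$ vanishes on $\Sigma$, and $q=g$ everywhere.
\end{proof}

\subsection{The quantization condition as a symmetry}
From now on $R$ is small, $P=P(R)$, and $p=i(b+b^{-1})P$.
By \eqref{eq:quant},
\begin{equation}\label{eq:psmall}
p=\frac{i\pi\rho}{h\theta_R}+O(\theta_R^{-2}),\qquad BB'(p,p)=-|P|^2 .
\end{equation}
In particular $P$ is strictly dominant.
Let $w_0$ be the longest element of the Weyl group.
The equation \eqref{eq:quant} is invariant under $-w_0$, so $w_0p=-p=\bar p$.
Hence $Q_j(\theta;p)$ and $Q_j^0(\theta;p)$ are real for real $\theta$.

\begin{lemma}\label{lem:even}
The functions $Q_j^0(\theta-\theta_R;p)$ are even in $\theta$.
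\end{lemma}
\begin{proof}
By Proposition~\ref{prop:left}(3), we can write
\[
Q_j^0(\theta-\theta_R;p)=e^{-h\theta(\omega_j,p)}\sum_{t\ge0}c_{j,t}\,e^{ih\theta t}
\]
as a finite sum, with $c_{j,0}\ne0$. Modulo $\pi$, the argument of $c_{j,0}$ is
\[
\Bigl(\omega_j,\;h(b+b^{-1})\ell P+\sum_{\alpha>0}\delta_b\bigl((\alpha,P)\bigr)\alpha-\pi\rho\Bigr).
\]
This vanishes by \eqref{eq:quant}, so $c_{j,0}$ is real.

The functions $Q^0_j(-\theta-\theta_R;p)$ also satisfy \eqref{eq:T}.
Being real on $\RR$, they have an expansion of the same form with the coefficients $\overline{c_{j,t}}$.
So it suffices to show that the $c_{j,0}$ determine a solution of \eqref{eq:T} of this form.
Compare the coefficients of $e^{-2h\theta(\omega_j,p)+ih\theta t}$ in \eqref{eq:T} for $t>0$.
The unknown $c_{j,t}$ occurs with the factor $2c_{j,0}(\cosh hy_0t-\cosh hy_1t)\ne0$.
Since $(\alpha_j,P)>0$, all other terms involve only coefficients $c_{k,t'}$ with $t'<t$.
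Induction on $t$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $0<\gamma<h(1+b^2)$ and put $\eta=R^\gamma$. All constants below are independent of $R$.

We first note that, for small $R$, the functions $Q_j(\theta;p)$ have no zeros in $\Sigma\cap\{x\ge-\theta_R-3\}$.
For large $x$ this follows from Proposition~\ref{prop:Q}(1).
For $-\theta_R-3\le x\le-X_0$, with $X_0$ large, it follows from \eqref{eq:psmall} and Proposition~\ref{prop:left}(1) and (4).
On the remaining compact set it follows from Theorem~\ref{thm:zerofree}, since $p\to0$.
Hence $Q_j(x;p)>0$ for real $x\ge-\theta_R-3$.
By \eqref{eq:QtoN}, the harmonic functions
\[
f^+_j(\theta)=\log|Q_j(\theta-\theta_R;p)|+\frac{m_jR}{4\varsigma}\re\cosh\theta\qquad(x\ge-3)
\]
satisfy $N^{R\cosh}[f^+]=0$. So do the functions $f^-(\theta)=f^+(-\theta)$ for $x\le3$.

Next we glue $f^+$ to $f^-$.
By Proposition~\ref{prop:left}(1) and (4), the ratio $Q_j/Q_j^0$ at $\theta-\theta_R$ is $1+O(\eta)$ for $|x|\le3$ and $|y|\le2y_0$.
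By Lemma~\ref{lem:even} and Cauchy's estimates, $f^+-f^-$ and its gradient are $O(\eta)$ on $\Sigma\cap\{|x|\le2\}$.
Let $\varrho(x)$ be a smooth function equal to $0$ for $x\le-1$ and to $1$ for $x\ge1$, and put $\tilde f=\varrho f^++(1-\varrho)f^-$. Then
\[
\Delta\tilde f=O(\eta)\quad\text{on }\Sigma,\qquad N^{R\cosh}[\tilde f]=O(\eta)\quad\text{on }\RR .
\]
For $|x|\ge\theta_R$, both $\tilde f$ and $f^R$ are $O(e^{\theta_R-|x|})$.
For $\tilde f$ this follows from Proposition~\ref{prop:Q}(1).
For $f^R$ it follows from evenness, the inequality $0\le g^R\le g$, and Theorem~\ref{thm:zerofree}.
In particular, both are $O(\eta)$ for $|x|\ge(1+\gamma)\theta_R$.
We apply Lemma~\ref{lem:comp} in both directions on $|x|\le(1+\gamma)\theta_R$, and obtain
\begin{equation}\label{eq:close}
f^R-\tilde f=O(\eta\theta_R^2)\quad\text{on }\Sigma .
\end{equation}

Finally we compare the coefficients of $e^{-x}$.
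For $x\ge0$, put $d(\theta)=m\cdot(f^R-f^+)(\theta+\theta_R)$.
Let $\varepsilon_j^+$ be obtained from $f^+$ by the formula in Proposition~\ref{prop:TBA}.
At the point $x+\theta_R$, both $\varepsilon_j$ and $\varepsilon_j^+$ are at least $m_jD_0e^x-C$, and by \eqref{eq:close} they differ by $O(\eta\theta_R^2)$.
Hence
\[
2d(x+iy_0)-2d(x)\cos y_0=\sum_jm_j\log\frac{1+e^{-\varepsilon_j(x+\theta_R)}}{1+e^{-\varepsilon_j^+(x+\theta_R)}}=O(\eta\theta_R^2e^{-3x/2}).
\]
The function $\beta=\re(2e^{-\theta}-e^{-3\theta/2})$ is positive on the segment $x=0$ of $\Sigma$, and
\[
\beta(x+iy_0)-\beta(x)\cos y_0=\bigl(\cos y_0-\cos(3y_0/2)\bigr)e^{-3x/2}>0.
\]
Lemma~\ref{lem:half} applied to $\pm d-C\eta\theta_R^2\beta$ gives $|d(x)|\le C\eta\theta_R^2e^{-x}$.

On the other hand, \eqref{eq:cR}, \eqref{eq:psmall} and Proposition~\ref{prop:Q}(1) give
\[
\lim_{x\to+\infty}e^xd(x)=c_1c(R)-c_1\bigl(r-12|P|^2\bigr)-\frac{hRe^{-\theta_R}}{4\varsigma}.
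\]
Since $e^{-\theta_R}=R/(2D_0)$, the last term equals $c_1\cdot3R^2\sin y_0/(2\pi\varsigma)$.
This proves the formula of Theorem~\ref{thm:main} with the error $O(R^\gamma\log^2R)$.
As $\gamma<h(1+b^2)$ is arbitrary, the proof is complete. \qed

\end{document}
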